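# Symmetric powers of the tangent bundle and vanishing theorems on hyperkähler manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be a compact irreducible hyperkähler manifold of complex dimension $2n$, with tangent bundle $T$, and let $B$ be a hyperholomorphic bundle. We prove that $H^q(S^mT\otimes B)=0$ for all $q\neq n$ and all large $m$. No assumption is made on the deformation type or on $b_2(M)$. In degree one we obtain the exact answer: for $n\geq 2$, the group $H^1(S^mT)$ vanishes unless $m=1$ or $m=3$, and $H^1(S^3T)$ is spanned by the Atiyah class. The main step is a strict positivity theorem for the Killing form of the Atiyah class.

**Contents.** 1. Introduction. 2. Hodge theory with hyperholomorphic coefficients. 3. Curvature identities. 4. Positivity of the Killing form. 5. Hodge–Riemann relations for Toeplitz forms. 6. The vanishing of cohomology. 7. The first cohomology.

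## 1. Introduction

### 1.1. Hyperkähler manifolds and hyperholomorphic bundles

Throughout, $(M,I,J,K)$ is a compact hyperkähler manifold of real dimension $4n$. We assume that it is **irreducible**, meaning that its holonomy group is $Sp(n)$. Holomorphic objects refer to $I$. The holomorphic symplectic form identifies $T=T^{1,0}M$ with $T^*$.

**Definition 1.1:** A Hermitian bundle with a unitary connection is **hyperholomorphic** if its curvature has type $(1,1)$ for every complex structure $aI+bJ+cK$.

**Remark 1.2:** This class contains $T$ and is closed under tensor operations. It also contains every stable bundle with $SU(2)$-invariant $c_1$ and $c_2$ ([V1], Theorem 2.5). Holomorphic cohomology does not depend on the metric, so in our results the Kähler class may be chosen to suit the bundle.

### 1.2. Vanishing theorems for symmetric powers

Verbitsky [V2] proved vanishing theorems for line bundles on $M$. In particular, a non-trivial line bundle which is hyperholomorphic for some Kähler class has cohomology only in degree $n$. His applications were directed at the hyperkähler SYZ conjecture, which is now a theorem ([EM], [OA]).

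We show that the same concentration in the middle degree holds for the symmetric powers of $T$. These bundles exist on every deformation of $M$, including those with no non-trivial line bundles.

**Theorem 1.3:** Let $B$ be a hyperholomorphic bundle on $M$. There is a number $m_0$ such that
$$H^q(M,S^mT\otimes B)=0\qquad\text{for all } q\neq n,\ m\geq m_0.$$

**Proof:** See Subsection 6.1. ∎

**Theorem 1.4:** Assume that $n\geq2$. Then $H^1(M,S^mT)=0$ for all $m\neq1,3$. The space $H^1(M,S^3T)$ is one-dimensional and is spanned by the Atiyah class.

**Proof:** See Section 7. ∎

On a fourfold, Theorem 1.4, Serre duality and Riemann–Roch determine the dimensions of all cohomology groups of all $S^mT$ in terms of $b_2$ and the Chern numbers.

**Corollary 1.5:** Let $\mathcal D_M$ be the sheaf of holomorphic differential operators, and $\widehat M$ the formal completion of $M\times M$ along the diagonal. Each of the spaces
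$$\bigoplus_m H^q(M,S^mT),\qquad H^q(M,\mathcal D_M),\qquad H^q(\widehat M,\mathcal O)$$
is finite-dimensional for $q\ne n$ and infinite-dimensional for $q=n$.

**Proof:** See Subsection 6.2. ∎

For projective $M$, the first of these is the cohomology of the structure sheaf of the algebraic variety $T^*M$.

The vanishing of $H^0(S^mT)$ for $m>0$ is classical [Ko]. Höring–Peternell [HP] and Anella–Höring [AH] studied sections of twisted symmetric powers. Gavran [Ga] proved that $T$ is rigid on manifolds of $K3^{[2]}$-type, which gives the case $m=2$ of Theorem 1.4 for that type. Fatighenti–Onorati [FO] computed Ext-groups of Schur functors of another bundle on these fourfolds. Yang [Ya] extended [V2] to forms with values in $k$-positive line bundles.

For general $M$ and $q\neq n$, Demailly's Morse inequalities [De] give $h^q(S^mT\otimes B)=o(m^{4n-1})$. This is because the curvature of the tautological line bundle on the projectivization has index $n$ wherever it is non-degenerate. That curvature can degenerate, so the usual Bochner argument does not turn the estimate into a vanishing theorem.

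**Remark 1.6:** Irreducibility is necessary. Both theorems fail for tori and for a product of two K3 surfaces.

**Remark 1.7:** Taking direct summands, Theorem 1.3 applies to the Schur functors $S^{(m,\lambda_2,\lambda_3,\dots)}T$ with $\lambda_2,\lambda_3,\dots$ fixed. We do not treat partitions in which several rows grow, nor arbitrary holomorphic bundles $B$. The number $m_0$ is not effective.

### 1.3. The Killing form and vanishing

The Atiyah class of $T$ satisfies the Jacobi identity in cohomology, and it acts trivially on the cohomology of every bundle ([RW], [Ka]). Its Killing form $\kappa$ is an $\operatorname{End}(T)$-valued $(0,2)$-form. It is semipositive in the quaternionic sense. The proof of Theorem 1.3 compares two estimates for its action on $H^q(S^mT\otimes B)$, where $q<n$.

The Jacobi identity, the Hodge–Riemann relations and induction on $q$ bound this action from above, uniformly in $m$ (Proposition 3.4).

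For the lower bound, we show that $\kappa$ becomes strictly positive on the projectivization of $T$ after adding an exact form (Theorem 4.1). An obstruction would be a harmonic measure, and such a measure forces the holonomy to be reducible. Strict positivity then makes the action grow at least linearly in $m$. This step uses an operator-valued version of the mixed Hodge–Riemann relations (Proposition 5.2).

## 2. Hodge theory with hyperholomorphic coefficients

### 2.1. The holonomy bundle

Let $E=\mathbb C^{2n}$ be the standard representation of $Sp(n)$. It carries an invariant antilinear isometry $j$ with $j^2=-1$. Fix a unitary basis $e_a$, with dual basis $e^a$.

Let $P\to M$ be the holonomy bundle, a principal $Sp(n)$-bundle. Each $u\in E$ defines a horizontal vector field $X_u$ on $P$, of type $(1,0)$. Define fields $Y_u$ of type $(0,1)$ by
$$Y_{ju}=\overline{X_u}.$$
Both $X_u$ and $Y_u$ are complex linear in $u$. They act by covariant differentiation on sections of any bundle with connection pulled back from $M$.

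A unitary connection with curvature $\Theta$ is hyperholomorphic exactly when
$$\Theta(X_u,X_w)=\Theta(Y_u,Y_w)=0,\qquad \Theta(Y_u,X_w)=\Theta(Y_w,X_u).\tag{2.1}$$
For the Levi-Civita connection this gives
$$[X_u,X_w]=[Y_u,Y_w]=0,\qquad [Y_u,X_w]=[Y_w,X_u].\tag{2.2}$$

### 2.2. The two differentials

Let $V$ be hyperholomorphic, and let $\mathcal A^q(V)$ be the space of $V$-valued $(0,q)$-forms. Evaluating on the fields $Y_u$, we regard these forms as equivariant sections of $\Lambda^qE^*\otimes V$ over $P$. Put
$$\bar\partial=\sum e^a\wedge Y_{e_a},\qquad \bar\partial_J=\sum e^a\wedge X_{e_a}.$$
Up to a constant of modulus one, $\bar\partial_J$ is the operator of [V2]. We call a form **biclosed** if both differentials annihilate it.

For a scalar form $\eta$, define $\eta^*(u_1,\dots,u_q)=\overline{\eta(ju_1,\dots,ju_q)}$. Then
$$(\bar\partial\eta)^*=\bar\partial_J\eta^*,\qquad(\bar\partial_J\eta)^*=-\bar\partial\eta^*.$$
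A $2$-form is **real** if $\eta^*=\eta$. A real $2$-form is determined by the real numbers
$$\eta[u]:=\eta(ju,u),$$
and it is **positive** if $\eta[u]>0$ for $u\neq0$. For a $1$-form $\alpha$ we have
$$(\alpha\wedge\alpha^*)[u]=|\alpha(u)|^2+|\alpha(ju)|^2.$$

Let $\bar\Omega$ be the parallel real $(0,2)$-form with $\bar\Omega[u]=|u|^2$. It is a multiple of the conjugate of the symplectic form. Let $L$ be multiplication by $\bar\Omega$.

**Theorem 2.1:** Let $V$ be hyperholomorphic.

(i) The operator $\bar\partial$ anticommutes with $\bar\partial_J$ and with the adjoint of $\bar\partial_J$. The two differentials have the same Laplacian $\square$. In particular, harmonic forms are biclosed.

(ii) The operator $L$ and its adjoint generate an action of $\mathfrak{sl}(2)$ commuting with $\square$. For $q\le n$, the map $L^{n-q}:H^q(V)\to H^{2n-q}(V)$ is an isomorphism.

(iii) A biclosed $\bar\partial$-exact form is $\bar\partial\bar\partial_J$-exact.

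**Proof:** See [V1], Section 4, applied to $V\oplus V^*$. ∎

### 2.3. Hodge–Riemann forms

For $x,y\in\mathcal A^*(V)$, put $\langle x,y\rangle=\sum x_i\wedge y_i^*$, where the components are taken in a unitary frame. We write $\int f\bar\Omega^n$ for the mean value of $f$ over $M$. This functional vanishes on forms that are exact for either differential.

Let $\epsilon_q=(-1)^{q(q-1)/2}$. For $x\in\mathcal A^q(V)$ and $A\in\mathcal A^2(\operatorname{End}V)$, define
$$Q(x)=\epsilon_q\int\langle x,x\rangle\wedge\bar\Omega^{n-q}\qquad(q\le n),$$
$$Q_A(x)=\epsilon_q\int\langle A\wedge x,x\rangle\wedge\bar\Omega^{n-q-1}\qquad(q<n).$$
If $x$ and $A$ are biclosed, these numbers depend only on their Dolbeault classes. This follows from Theorem 2.1(iii) and Stokes' formula.

**Lemma 2.2:** Let $\beta\in\Lambda^2E^*$ be real and positive, and let $q<n$. The Hermitian form
$$h_\beta(y)=\epsilon_q\,\frac{\beta\wedge y\wedge y^*\wedge\bar\Omega^{n-q-1}}{\bar\Omega^n}$$
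on $\Lambda^qE^*$ is positive definite on the kernel of $\ell_\beta(y)=\beta\wedge\bar\Omega^{n-q}\wedge y$.

**Proof:** By the quaternionic spectral theorem, there is a basis $\alpha_k,\alpha_k^*$ of $E^*$ with
$$\bar\Omega=\sum\alpha_k\wedge\alpha_k^*,\qquad \beta=\sum\lambda_k\,\alpha_k\wedge\alpha_k^*,\qquad\lambda_k>0.$$
Identify $\Lambda^*E^*$ with the constant forms on $\mathbb C^n$ by $\alpha_k=d\zeta_k$ and $\alpha_k^*=i\,d\bar\zeta_k$. Then $\bar\Omega$ and $\beta$ become Kähler forms, and $y^*=i^{a-b}\bar y$ for $y$ of type $(a,b)$. The assertion becomes Timorin's mixed Hodge–Riemann relation [Ti]. ∎

The same identification and the ordinary Hodge–Riemann relations give the following.

**Claim 2.3:** For $q\le n$ and a primitive form $x\in\mathcal A^q(V)$, we have $Q(x)=c_q\|x\|^2$, where $c_q>0$ does not depend on $V$. If $H^{q-2}(V)=0$, then every harmonic $q$-form is primitive, and $Q$ is positive definite on $H^q(V)$. ∎

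**Definition 2.4:** The **Atiyah form** $a_V\in\mathcal A^1(T^*\otimes\operatorname{End}V)$ is given by
$$a_V(u)=\sum_b e^b\otimes\Theta(Y_u,X_{e_b}).$$

**Claim 2.5:** The form $a_V$ is biclosed. If $x\in\mathcal A^q(V)$ is $\bar\partial$-closed, then $a_V\wedge x\in\mathcal A^{q+1}(T^*\otimes V)$ is $\bar\partial$-exact.

**Proof:** The first assertion follows from the Bianchi identity and (2.1). The second follows from $\Theta\wedge x=\bar\partial\nabla^{1,0}x$. ∎

## 3. Curvature identities

### 3.1. The curvature quartic and its derivatives

From now on, $S^m$ denotes $S^mT^*\cong S^mT$. Its sections are equivariant functions on $P$ with values in homogeneous polynomials of degree $m$ on $E$.

Let $\partial_u$ be the derivative of a polynomial in the direction $u\in E$. It commutes with all $X_w$ and $Y_w$. The invariant Poisson bracket on polynomials is
$$\{f,g\}=\sum_a\partial_{e_a}f\cdot\partial_{je_a}g.$$

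The curvature of a hyperkähler metric is a section $\Phi$ of $S^4$ (see [Sa]). We normalize it by
$$[Y_u,X_w]f=\{\partial_u\partial_w\Phi,f\}\tag{3.1}$$
for every section $f$ of $S^m$. By the second Bianchi identity, $X_u\partial_w\Phi$ and $Y_u\partial_w\Phi$ are symmetric in $u,w$.

Let $R$ be the symmetric $4$-linear form with $\partial_u\partial_w\Phi(v)=R(u,w,v,v)$. Reality of the curvature means that
$$R(jv_1,jv_2,jv_3,jv_4)=\overline{R(v_1,v_2,v_3,v_4)}.\tag{3.2}$$

For $t\in\mathbb C$, put $X^t_u=X_u+tY_u$. For fixed $t$ these fields commute, by (2.2). Define sections $\Phi_k$ of $S^{k+4}$ by
$$\Phi_0=\Phi,\qquad \partial_w\Phi_{k+1}=X_w^t\Phi_k.\tag{3.3}$$
This is possible because $\partial_uX^t_w\Phi_k$ is symmetric in $u,w$. For $k=0$ the symmetry is the Bianchi identity. For $k>0$ the expression equals $X_w^tX_u^t\Phi_{k-1}$.

Each $\Phi_k$ is a polynomial in $t$, and we denote its $t$-derivative by $\dot\Phi_k$. The first identity below is Kapranov's homotopy Jacobi identity [Ka].

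**Lemma 3.1:** For all $k\geq0$,
$$Y_u\partial_w\Phi_k-Y_w\partial_u\Phi_k=\sum_{i+l=k-1}\{\partial_u\Phi_i,\partial_w\Phi_l\},\tag{3.4}$$
$$k\,Y_u\Phi_k-X_u^t\dot\Phi_k=\sum_{i+l=k-1}(l+1)\{\partial_u\Phi_i,\Phi_l\}.\tag{3.5}$$

**Proof:** Both identities hold for $k=0$. All terms are homogeneous polynomials of positive degree, so in the induction step it suffices to compare first derivatives.

Let $U_k$ be the left side of (3.4). By (3.1) and (3.3),
$$\partial_cU_{k+1}=X_c^tU_k+\{\partial_c\partial_u\Phi_0,\partial_w\Phi_k\}+\{\partial_u\Phi_k,\partial_c\partial_w\Phi_0\}.$$
Substitute (3.4) for $U_k$ and use (3.3). The result is $\partial_c$ of the right side of (3.4) for $k+1$.

Let $U'_k$ be the left side of (3.5). Differentiating (3.3) in $t$ gives
$$\partial_w\dot\Phi_{k+1}=Y_w\Phi_k+X^t_w\dot\Phi_k.\tag{3.6}$$
Therefore
$$\begin{aligned}
\partial_wU'_{k+1}&=(k+1)Y_uX_w^t\Phi_k-X_u^tY_w\Phi_k-X_u^tX_w^t\dot\Phi_k\\
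&=X_w^tU'_k+(k+1)\{\partial_u\partial_w\Phi_0,\Phi_k\}+U_{k+1}\\
&=\sum_{i+l=k}(l+1)\Big(\{\partial_w\partial_u\Phi_i,\Phi_l\}+\{\partial_u\Phi_i,\partial_w\Phi_l\}\Big).
\end{aligned}$$
This proves (3.5) for $k+1$. ∎

For a function $f$ on $P$, set
$$\Delta_uf:=(\bar\partial\bar\partial_Jf)[u]=Y_{ju}X_uf-Y_uX_{ju}f=\overline{X_u}X_uf+\overline{X_{ju}}X_{ju}f.$$
By (2.2), the operator $\Delta_u$ is real, and it equals $Y_{ju}X^t_u-Y_uX^t_{ju}$ for every $t$. Hence (3.3) and (3.4) give
$$\Delta_u\Phi_k=\sum_{i+l=k}\{\partial_{ju}\Phi_i,\partial_u\Phi_l\}.\tag{3.7}$$

### 3.2. The Killing form and the Jacobi identity

For $v,v'\in E$, consider the $1$-forms $r_b=R(\cdot,e_b,v,v')$ and the real $2$-form $G(v,v')=\sum_b r_b\wedge r_b^*$ on $P$. Explicitly,
$$G(v,v')[u]=\sum_b\big(|R(u,e_b,v,v')|^2+|R(ju,e_b,v,v')|^2\big).$$
By (3.2), $G(jv,jv')=G(v,v')$.

**Definition 3.2:** The **Killing form** is $\kappa(v)=\sum_cG(v,e_c)$.

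It is Hermitian in $v$, and $\kappa(v)[u]\geq0$. Equality holds exactly when $\partial_v\partial_u\Phi=\partial_v\partial_{ju}\Phi=0$. As a tensor-valued form on $M$, it is a parallel contraction of $a_T\wedge a_T$, and so it is biclosed.

**Lemma 3.3:** For every $v\in E$,
$$2G(v,jv)-G(v,v)=\tfrac12\,\bar\partial\bar\partial_J\,R(v,v,jv,jv).\tag{3.8}$$

**Proof:** Put $p_b=R(ju,e_b,\cdot,\cdot)$. By (3.7) with $k=0$ and (3.2),
$$\Delta_u\Phi(y)=-\sum_bp_b(y,y)\,\overline{p_b(jy,jy)}.$$
Take $y=s_1v+s_2\,jv$ with $s_1,s_2$ real, and compare the coefficients of $s_1^2s_2^2$. Since $\Phi(y)=R(y,y,y,y)/12$, we obtain
$$\tfrac12\Delta_uR(v,v,jv,jv)=\sum_b\big(4|p_b(v,jv)|^2-|p_b(v,v)|^2-|p_b(jv,jv)|^2\big).$$
By (3.2), the right side is $(2G(v,jv)-G(v,v))[u]$. ∎

### 3.3. A Hodge–Riemann identity for symmetric powers

Give the polynomials on $E$ the Fock inner product, in which $\partial_{e_a}$ is adjoint to multiplication by the coordinate $z_a$. We use this metric on $S^m$.

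A differential operator $A=\sum A_{\alpha\beta}z^\alpha\partial^\beta$ is determined by its Wick symbol $\sigma(A)=\sum A_{\alpha\beta}v^\alpha\bar v^\beta$. The commutation relations give
$$\sigma(A^\dagger)=\overline{\sigma(A)},\qquad \sigma(AA')=\sum_\gamma\frac1{\gamma!}\,\partial_{\bar v}^\gamma\sigma(A)\cdot\partial_v^\gamma\sigma(A').\tag{3.9}$$
The symbol of $\{f,\cdot\}$ is $-df_v(jv)$.

We use three operator-valued forms. All three are biclosed, being parallel linear images of $a_T$ or of $\kappa$.

- The Atiyah form $\rho=a_{S^m}$. By (3.1), the $e^b$-component of $\rho(u)$ has symbol $-2R(u,e_b,v,jv)$.
- The form $\delta\in\mathcal A^1(\operatorname{Hom}(S^m,T^*\otimes S^{m-2}))$. By definition, the $e^b$-component of $\delta(u)$ has symbol $R(u,e_b,jv,jv)$.
- The form $\widehat\kappa\in\mathcal A^2(\operatorname{End}S^m)$ with symbol $\kappa(v)$. This is the Killing form acting as a derivation.

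**Proposition 3.4:** Let $B$ be hyperholomorphic, $m\geq2$ and $q<n$. For every biclosed $x\in\mathcal A^q(S^m\otimes B)$,
$$4\,Q_{\widehat\kappa}(x)+2\,Q(\delta\wedge x)=Q(a_B\wedge x).\tag{3.10}$$

**Proof:** For an operator-valued $1$-form $\phi$, put
$$N(\phi)=\sum_{a,c}e^a\wedge(e^c)^*\otimes\phi(e_c)^\dagger\phi(e_a).$$
Since $\epsilon_{q+1}=(-1)^q\epsilon_q$, we have $Q(\phi\wedge x)=Q_{N(\phi)}(x)$.

By (3.9), the symbol of $N(\rho)$ is $4G(v,jv)+4\kappa(v)$, and the symbol of $N(\delta)$ is $G(v,v)$. Lemma 3.3 shows that $N(\rho)-4\widehat\kappa-2N(\delta)$ is $\bar\partial\bar\partial_J$-exact. So the left side of (3.10) equals $Q(\rho\wedge x)$.

The Atiyah form of $S^m\otimes B$ is $\rho+a_B$. By Claim 2.5, the biclosed forms $\rho\wedge x$ and $-a_B\wedge x$ are cohomologous. ∎

## 4. Positivity of the Killing form

Let $\mathbb P(T)$ be the bundle of lines in $T$. A function on it is an equivariant function $\varphi(p,v)$ of $p\in P$ and a unit vector $v\in E$, taken up to phase. The operators $\bar\partial$ and $\bar\partial_J$ act in the variable $p$. We call $\varphi$ **fibrewise polynomial** if it is a polynomial of some fixed bidegree $(d,d)$ in $v,\bar v$.

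**Theorem 4.1:** There is a smooth, real, fibrewise polynomial function $\varphi$ on $\mathbb P(T)$ such that $\kappa(v)+\bar\partial\bar\partial_J\varphi(\cdot,v)$ is positive everywhere, for every unit vector $v$.

The proof takes up this section. It begins with a duality argument in the manner of Sullivan [Su] and Harvey–Lawson [HL]. The measures that arise are analogues of Garnett's harmonic measures for foliations [Gr].

### 4.1. Harmonic measures

Let $\Sigma=\{(p,u)\in P\times E:|u|=1\}$.

**Definition 4.2:** A probability measure $\mu$ on $\Sigma$ is **harmonic** if
$$\int\Delta_uf(p)\,d\mu(p,u)=0\qquad\text{for all } f\in C^\infty(P).$$

Fix a unit vector $v_0\in E$. It suffices to find a real $f\in C^\infty(P)$ with
$$\kappa(v_0)[u]+\Delta_uf>0\quad\text{on }\Sigma.\tag{4.1}$$
Indeed, averaging $f$ over the stabilizer of the line $\mathbb Cv_0$ preserves (4.1). Since $Sp(n)$ is transitive on lines, the average is a function on $\mathbb P(T)$ with the required positivity. We then approximate it in $C^2$ by a fibrewise polynomial function.

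Assume that (4.1) has no solution. Then the affine subspace of $C(\Sigma)$ formed by its left sides misses the open cone of positive functions. The Hahn–Banach theorem gives a harmonic measure $\mu$ with $\int\kappa(v_0)[u]\,d\mu\leq0$. Thus $\kappa(v_0)[u]$ vanishes on the support of $\mu$.

The harmonic measures with this property form a compact convex set. We choose $\mu$ to be an extreme point, and denote its support by $Z$.

**Lemma 4.3:** Let $f\in C^\infty(P)$ satisfy $\Delta_uf(p)=0$ for all $(p,u)\in Z$. Then at each $(p,u)\in Z$ the four fields $X_u,X_{ju},Y_u,Y_{ju}$ annihilate $f$. Moreover, $f$ is constant on $Z$.

**Proof:** We may assume that $f$ is real. On $Z$ we have
$$\Delta_u(f^2)=2|X_uf|^2+2|X_{ju}f|^2.$$
Integration against $\mu$ proves the first assertion.

Consequently $\Delta_u(fg)=f\Delta_ug$ on $Z$, for every $g$. Subtract a constant so that $\int f\,d\mu=0$. For small $\varepsilon$, the measures $(1\pm\varepsilon f)\mu$ are then harmonic and supported in $Z$. Extremality gives $f=0$ on $Z$. ∎

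### 4.2. A splitting of the curvature

Define
$$F=\{v\in E:\ \partial_v\partial_u\Phi(p)=\partial_v\partial_{ju}\Phi(p)=0\ \text{ for all }(p,u)\in Z\}.$$
This subspace contains $v_0$. It is $j$-invariant by (3.2), and so is $F^\perp$.

**Lemma 4.4:** Let $v\in F$. For all $k$ and $t$, the following hold on $Z$.

(i) $\partial_v\partial_u\Phi_k=\partial_v\partial_{ju}\Phi_k=0$.

(ii) The polynomial-valued function $\partial_v\Phi_k$ is constant, and it is annihilated by $X_u,X_{ju},Y_u,Y_{ju}$.

**Proof:** For $k=0$, (i) is the definition of $F$. Suppose that (i) holds up to $k$. Applying $\partial_v$ to (3.7) gives $\Delta_u\partial_v\Phi_k=0$ on $Z$. Lemma 4.3, applied to each coefficient, gives (ii) for $k$. By (3.3),
$$\partial_v\partial_u\Phi_{k+1}=X^t_u\partial_v\Phi_k=0,$$
and likewise for $ju$. This is (i) for $k+1$. ∎

For a polynomial $s$ on $E$, let $\xi_s=\sum_a(\partial_{je_a}s)\,e_a$ be its Hamiltonian vector field. Thus $\{f,s\}=df(\xi_s)$.

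**Lemma 4.5:** Let $s$ be a polynomial on $E$ such that
$$\{\partial_u\Phi(p),s\}=\{\partial_{ju}\Phi(p),s\}=0\qquad\text{for all }(p,u)\in Z.$$
Then $\xi_s$ takes all its values in $F$.

**Proof:** The operator $O_u=\{\partial_u\Phi,\cdot\}$ has symbol $-R(u,v,v,jv)$. Consider
$$C_{p,u}=[O_u^\dagger,O_u]+[O_{ju}^\dagger,O_{ju}].$$
By (3.9), its symbol is
$$\big(4G(v,jv)+2\kappa(v)-G(v,v)\big)[u].$$
Since $\mu$ is harmonic, (3.8) shows that $\int C_{p,u}\,d\mu$ has symbol
$$\int\big(G(v,v)+2\kappa(v)\big)[u]\,d\mu.$$

Now $G(v,v)[u]$ is the symbol of the non-negative operator $\delta(u)^\dagger\delta(u)+\delta(ju)^\dagger\delta(ju)$. Similarly, $\kappa(v)[u]$ is the symbol of $\sum A^\dagger A$, where $A$ runs over the operators $\frac12\{\partial_{u'}\partial_{e_b}\partial_{e_c}\Phi,\cdot\}$ with $u'\in\{u,ju\}$. Therefore
$$\int(C_{p,u}s,s)\,d\mu\ \geq\ \frac12\int\sum_{u',b,c}\big\|\{\partial_{u'}\partial_{e_b}\partial_{e_c}\Phi,s\}\big\|^2d\mu.$$
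The left side is at most $0$, because $O_us=O_{ju}s=0$ on $Z$. So all the brackets on the right vanish on $Z$. This says that $R(u',e_b,e_c,\xi_s(y))=0$ for all $y\in E$, that is, $\xi_s(y)\in F$. ∎

**Proposition 4.6:** For $v\in F$ and $w\in F^\perp$, we have $\partial_v\partial_w\Phi_k=0$ on $Z$, for all $k$ and $t$.

**Proof:** Let $s_k$ be the constant value of $\partial_v\Phi_k$ on $Z$. We show by induction on $k$ that $\xi_{s_k}$ takes its values in $F$.

Apply $\partial_v$ to (3.5), with $k+1$ in place of $k$, at a point $(p,u)\in Z$. By Lemma 4.4(ii), the fields $X_u$ and $Y_u$ annihilate $\partial_v\Phi_{k+1}$ for every $t$. Hence they also annihilate $\partial_v\dot\Phi_{k+1}$, and the left side vanishes. Using Lemma 4.4(i) on the right side, we get
$$0=\sum_{i+l=k}(l+1)\{\partial_u\Phi_i,s_l\}.$$
The terms with $l<k$ vanish, by the induction hypothesis and Lemma 4.4(i). Hence $\{\partial_u\Phi,s_k\}=0$. The same argument applies to $ju$, and Lemma 4.5 completes the induction.

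Finally, the Hermitian product of $\xi_s$ with $w$ equals $\partial_{jw}s$. Since $F^\perp$ is $j$-invariant, $\partial_ws_k=0$ for all $w\in F^\perp$. ∎

### 4.3. Reduction of the holonomy

It remains to pass from the symmetric tensors $\Phi_k$ to all derivatives of the curvature. This is done as in Penrose's theory of exact sets of fields [PR].

Fix $(p,u)\in Z$. We choose a space $\mathcal S$ of polynomials containing every $\Phi_k(p)$.

- If $F\neq E$, take $\mathcal S=\mathbb C[F]+\mathbb C[F^\perp]$, using the orthogonal projections. It contains $\Phi_k(p)$ by Proposition 4.6.
- If $F=E$, take $\mathcal S=\ker\partial_u$. It contains $\Phi_k(p)$ by Lemma 4.4(i).

In both cases $\mathcal S$ is closed under derivatives and Poisson brackets. Since $F\neq0$, it does not contain all quadratic polynomials.

Let $\mathcal L$ be the smallest vector space of polynomial-valued functions on $P$ which contains $\Phi_k$ for all $k,t$ and is closed under all $\partial_w$ and under brackets. Every element of $\mathcal L$ takes its value at $p$ in $\mathcal S$.

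By interpolation in $t$, we have $\dot\Phi_k\in\mathcal L$. Adding (3.5) and (3.6) gives $(k+1)Y_w\Phi_k\in\mathcal L$, and then (3.3) gives $X_w\Phi_k\in\mathcal L$. By the Leibniz rule, $\mathcal L$ is preserved by all $X_w$ and $Y_w$.

It follows that the curvature operators and all their covariant derivatives at $p$ have the form $\{f,\cdot\}$, with $f\in\mathcal S$ quadratic. The metric is Einstein, hence real analytic. So these operators span the complexified holonomy algebra ([KN], II.10 and III.9). That algebra is $\mathfrak{sp}(2n,\mathbb C)$, which corresponds to the space of all quadratic polynomials. This contradiction proves Theorem 4.1. ∎

## 5. Hodge–Riemann relations for Toeplitz forms

### 5.1. Toeplitz operators

On polynomials of degree $m$, the Fock product is proportional to the $L^2$-product on the unit sphere of $E$. For a function $f$ on $\mathbb P(E)$, let $\mathcal T_m(f)$ be multiplication by $f$ followed by $L^2$-orthogonal projection to the holomorphic polynomials of degree $m$.

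**Claim 5.1:** The map $\mathcal T_m$ is $Sp(n)$-equivariant, satisfies $\mathcal T_m(1)=1$, and has the following properties.

(i) It sends non-negative matrix-valued functions to non-negative operators.

(ii) For smooth $f,g$, we have $\|\mathcal T_m(f)\mathcal T_m(g)-\mathcal T_m(fg)\|=O(1/m)$.

(iii) $\mathcal T_m(v_a\bar v_b)=(z_a\partial_{e_b}+\delta_{ab})/(m+2n)$.

**Proof:** Assertion (i) is immediate, and (ii) is proved in [BMS]. For (iii), the operator is a multiple of $\partial_{e_b}z_a$, and the relation $\sum|v_a|^2=1$ fixes the constant. ∎

By equivariance, $\mathcal T_m$ can be applied fibrewise to a family of forms $\eta(v)$ parametrized by $\mathbb P(T)$. The result is an $\operatorname{End}(S^m)$-valued form on $M$. This operation commutes with $\bar\partial$ and $\bar\partial_J$.

### 5.2. The positivity of $Q_{\mathcal T_m(\eta)}$

The next proposition adapts the method of Dinh–Nguyên [DN] to operator-valued forms.

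**Proposition 5.2:** Let $\eta(v)$ be a smooth, fibrewise polynomial family of real, positive, biclosed $2$-forms parametrized by $\mathbb P(T)$. Let $q<n$, and let $m$ be sufficiently large. If $B$ is hyperholomorphic and $H^{q-2}(S^m\otimes B)=0$, then
$$Q_{\mathcal T_m(\eta)}\geq0\quad\text{on }H^q(S^m\otimes B).$$

**Proof:** Put $V=S^m\otimes B$. For $s\in[0,1]$, put $\eta_s=(1-s)\bar\Omega+s\eta$ and $A_s=\mathcal T_m(\eta_s)$.

*A pointwise estimate.* The values $\beta$ of the forms $\eta_s$ lie in a compact set of positive forms. By Lemma 2.2 and compactness, there are $c,C>0$ such that
$$h_\beta(y)+C|\ell_\beta y|^2\geq2c|y|^2$$
for all these $\beta$ and all $y\in\Lambda^qE^*$.

Both $h_\beta$ and $\ell_\beta$ are linear in $\beta$. As functions of $v$, the coefficients of $\eta_s$ lie in a bounded subset of a fixed finite-dimensional space. Apply Claim 5.1(i) to the inequality, and Claim 5.1(ii) to the term quadratic in $\beta$. For large $m$ this gives the same inequality for $A_s$, with $c$ in place of $2c$, uniformly in $s$ and on $M$. Tensoring with $B$ does not change the constants.

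After integration we obtain
$$Q_{A_s}(y)+C\|\ell_sy\|^2\geq c\|y\|^2,\qquad \ell_s y:=A_s\wedge\bar\Omega^{n-q}\wedge y,\tag{5.1}$$
for every $V$-valued $q$-form $y$ of class $L^2$.

*Exact forms.* Let $W^r$ be the $L^2$-closure of $\bar\partial\bar\partial_J\mathcal A^{r-2}(V)$. Since $A_s$ is biclosed, $\ell_s$ maps $W^q$ to $W^{2n-q+2}$, and $Q_{A_s}$ vanishes on $W^q$. By (5.1), the operators
$$\ell_s:W^q\longrightarrow W^{2n-q+2}$$
are bounded below, uniformly in $s$.

We claim that $\ell_0=L^{n-q+1}$ is onto. It commutes with $\square$ and is injective. So it suffices to compare dimensions in each eigenspace of $\square$ with non-zero eigenvalue.

Let $\Pi(\tau)$ be the Poincaré polynomial of such an eigenspace. By Theorem 2.1(ii), it is symmetric about degree $n$. By Theorem 2.1(i), the two differentials and their adjoints generate a Clifford algebra on this eigenspace. Hence the eigenspace is free over the exterior algebra on $\bar\partial,\bar\partial_J$.

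The image of $\bar\partial\bar\partial_J$ therefore has Poincaré polynomial $\tau^2\Pi(\tau)/(1+\tau)^2$. This is symmetric about degree $n+1$, which proves the claim. By the method of continuity, $\ell_1$ is onto as well.

*Conclusion.* Let $x\in\mathcal A^q(V)$ be biclosed. By Theorem 2.1(ii), $H^{2n-q+2}(V)=0$. Theorem 2.1(iii) then gives $\ell_1x\in W^{2n-q+2}$. Choose $y\in W^q$ with $\ell_1y=\ell_1x$. Stokes' formula and (5.1) give
$$Q_{A_1}(x)=Q_{A_1}(x-y)\geq0.\qquad ∎$$

## 6. The vanishing of cohomology

### 6.1. Proof of Theorem 1.3

By Theorem 2.1(ii), it is enough to treat $q<n$. We argue by induction on $q$, for all hyperholomorphic $B$ at once. There is nothing to prove for $q<0$.

Fix $B$ and $q$ with $0\le q<n$. By induction, for large $m$ we have
$$H^{q-2}(S^m\otimes B)=0,\qquad H^{q-1}(S^{m-2}\otimes T^*\otimes B)=0.$$
Let $x\in\mathcal A^q(S^m\otimes B)$ be harmonic. Claim 2.3 gives
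$$Q(x)=c_q\|x\|^2,\qquad Q(\delta\wedge x)\geq0.$$
The form $a_B$ does not depend on $m$. So Proposition 3.4 yields
$$Q_{\widehat\kappa}(x)\leq C_1\|x\|^2,\tag{6.1}$$
with $C_1$ independent of $m$.

Take $\varphi$ from Theorem 4.1, and choose $\varepsilon>0$ such that
$$\eta=\kappa+\bar\partial\bar\partial_J\varphi-\varepsilon\bar\Omega$$
is positive. By Claim 5.1(iii),
$$\mathcal T_m(\eta)=\frac{\widehat\kappa+\operatorname{tr}\kappa}{m+2n}+\bar\partial\bar\partial_J\mathcal T_m(\varphi)-\varepsilon\bar\Omega,$$
where $\operatorname{tr}\kappa=\sum_a\kappa(e_a)$ is a fixed scalar form on $M$. For large $m$, Proposition 5.2 and (6.1) give
$$0\ \leq\ Q_{\mathcal T_m(\eta)}(x)\ \leq\ \Big(\frac{C_2}{m+2n}-\varepsilon c_q\Big)\|x\|^2,$$
with $C_2$ independent of $m$. Hence $x=0$ once $m$ is large enough. ∎

### 6.2. The middle cohomology

**Proposition 6.1:** For large $m$ we have $h^n(S^mT)=(-1)^n\chi(S^mT)$, and this number tends to infinity with $m$.

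**Proof:** The equality follows from Theorem 1.3. For $m\geq0$, the number $\chi(S^m)$ is the value of the polynomial $\chi(\mathbb P(T),\mathcal O(m))$. This polynomial equals $n+1$ at $m=0$ and vanishes at $m=-1$, so it is not constant. ∎

**Proof of Corollary 1.5:** The assertion about the direct sum is now immediate.

The order filtration of $\mathcal D_M$ has quotients $S^mT$. Since $M$ is compact, $H^q(\mathcal D_M)=\varinjlim H^q(\mathcal D_M^{\leq m})$. For $q\neq n$ the transition maps are eventually surjective, so the dimensions are bounded. For $q=n$ they are eventually injective. Their cokernels have dimension at least $h^n(S^mT)-h^{n+1}(\mathcal D_M^{\leq m-1})$, which tends to infinity.

Let $\mathcal I$ be the ideal of the diagonal, so that $\mathcal I^m/\mathcal I^{m+1}=S^m$. The spaces $H^q(\mathcal O/\mathcal I^m)$ are finite-dimensional, so the Mittag-Leffler condition holds and
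$$H^q(\widehat M,\mathcal O)=\varprojlim H^q(\mathcal O/\mathcal I^m).$$
For $q\neq n$ the transition maps are eventually injective. For $q=n$ they are eventually surjective, and their kernels have unbounded dimension by the same count. ∎

## 7. The first cohomology

In this section $n\geq2$. Here a Hodge index inequality replaces Theorem 4.1, and it applies to every $m\geq 2$.

### 7.1. A Hodge index inequality

Call $A\in\mathcal A^2(\operatorname{End}S^k)$ **Hermitian** if $A_{ii'}^*=A_{i'i}$ in a unitary frame. For biclosed Hermitian forms, put
$$b(A,A')=\int\operatorname{tr}(A\wedge A')\wedge\bar\Omega^{n-2}.$$
Then $b(A,A)=-Q(A)$.

The representation $S^kE$ is irreducible, and holomorphic tensors on $M$ are parallel. So the traceless part of $\operatorname{End}S^k$ has no non-zero holomorphic sections. By Claim 2.3, $b$ is negative definite on traceless Hermitian classes. Since $H^2(\mathcal O_M)=\mathbb C\bar\Omega$, the form $b$ has exactly one positive direction, spanned by $\bar\Omega\cdot\operatorname{Id}$.

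In this subsection we give $S^m$ the metric induced from $(T^*)^{\otimes m}$. It is a constant multiple of the Fock metric.

Let $x\in\mathcal A^1(S^m)$ be biclosed, and let $0<k<m$. Using $S^m\subset S^k\otimes S^{m-k}$, write $x$ as a matrix of $1$-forms $(x_{il})$ in unitary frames. Define a biclosed Hermitian form $\varrho_k(x)\in\mathcal A^2(\operatorname{End}S^k)$ by
$$\varrho_k(x)_{ii'}=\sum_l x_{il}\wedge x_{i'l}^*.$$
Its trace is cohomologous to $Q(x)\bar\Omega$.

**Lemma 7.1:** Let $x\neq0$. Then $b(\varrho_1(x),\varrho_1(x))$ is zero for $m=2$ and positive for $m\geq3$.

**Proof:** Normalize $x$ so that $Q(x)=1$, and put $p_k=b(\varrho_k,\varrho_k)$. The integrands of $p_k$ and $p_{m-k}$ involve, respectively,
$$\sum x_{il}\wedge x^*_{i'l}\wedge x_{i'l'}\wedge x^*_{il'}\qquad\text{and}\qquad\sum x_{il}\wedge x^*_{il'}\wedge x_{i'l'}\wedge x^*_{i'l}.$$
These differ by the exchange of two $1$-forms, so
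$$p_k=-p_{m-k}.\tag{7.1}$$
This settles the case $m=2$.

Let $k=m-1\geq2$, $r=2n$ and $D=\operatorname{rk}S^k$. If $\varrho^\circ$ is the traceless part of $\varrho_1$, then
$$p_1=\frac1r-Q(\varrho^\circ).$$

For a traceless endomorphism $A$ of $T^*$, let $\widehat A$ be its action on $S^k$ as a derivation. The definition of $\varrho_k$ and the Dynkin index of $S^k\mathbb C^r$ give
$$\operatorname{tr}(\varrho_k\widehat A)=k\operatorname{tr}(\varrho^\circ A),\qquad \operatorname{tr}(\widehat A\widehat A^\dagger)=\frac{k(r+k)}{r(r+1)}\,D\operatorname{tr}(AA^\dagger).$$
These two formulas determine the orthogonal projection of $\varrho_k$ to the subbundle formed by the operators $\widehat A$. The scalar part of $\varrho_k$ contributes $1/D$ to $p_k$. The part orthogonal to both contributes a non-positive number. Therefore
$$p_k\leq\frac1D\Big(1-\frac{k(r+1)}{r+k}\cdot r\,Q(\varrho^\circ)\Big).$$

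Suppose that $p_1\leq0$. Then $rQ(\varrho^\circ)\geq1$. Since $k(r+1)>r+k$, we get $p_k<0$. This contradicts (7.1). ∎

### 7.2. Proof of Theorem 1.4

The case $m=0$ is clear, because $M$ is simply connected.

Up to a constant, the Atiyah form of $T$ is the form $a\in\mathcal A^1(S^3)$ given by $a(u)=R(u,\cdot,\cdot,\cdot)$. Since $M$ is not flat, $Q(a)>0$, so the class of $a$ is non-zero. By Definition 3.2, the form $\widehat\kappa$ on $S^1$ equals $\varrho_1(a)$.

Let $m\geq2$, and let $x\in\mathcal A^1(S^m)$ be a non-zero harmonic form. By Lemma 7.1, the class $\varrho_1(a)$ has positive square and the class $\varrho_1(x)$ has non-negative square. Both have positive trace. Since $b$ has only one positive direction, their product is positive. In the tensor metric this gives
$$Q_{\widehat\kappa}(x)=m\,b\big(\varrho_1(a),\varrho_1(x)\big)>0,$$
and the sign is the same in the Fock metric. Proposition 3.4, with $B$ trivial, now gives
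$$Q(\delta\wedge x)<0.$$

Thus $x\mapsto\delta\wedge x$ embeds $H^1(S^m)$ into $H^2(T^*\otimes S^{m-2})$ as a $Q$-negative definite subspace. By Claim 2.3, this subspace meets the primitive classes only in zero. The primitive classes have codimension $h^0(T^*\otimes S^{m-2})$. Hence
$$h^1(S^m)\ \leq\ h^0(T^*\otimes S^{m-2})=\dim\big(E\otimes S^{m-2}E\big)^{Sp(n)}.$$
The right side is $1$ for $m=3$ and $0$ otherwise. For $m=3$, the class of $a$ attains the bound. ∎
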